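\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Network viscosity in glasses: exact three-phonon kinetics\\
and the thermal relaxation time of vitreous silica}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The anharmonic damping of hypersound in vitreous silica is usually described by a Debye relaxation whose time $\tau_{\rm th}(T)$ is read from the data.
Here this contribution is derived from three-phonon kinetics.
For a flat spectrum and a factorized cubic vertex, the collision operator is diagonalized exactly.
The damping lies between 3/5 and 5/3 of its value in the relaxation-time approximation, at every frequency and for any Gr\"uneisen parameters, and both constants are optimal.
If the modes that carry the stress have a flat Gr\"uneisen weight and a common anharmonic coupling, the Debye form holds within 4.4\%, and the observed law $\tau_{\rm th}\propto T^{-2}$ and attenuation plateau follow.
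For a finite band, $\tau_{\rm th}TC_{\rm v}$ stays within explicit bounds at all temperatures.
Only one other power-law coupling gives a plateau, and it leads to a linewidth in $\Omega^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Sound in glasses is damped by thermally activated relaxation (TAR) of defects \cite{And55,Gil81}, and by the return to equilibrium of the thermal vibrations that the wave perturbs \cite{Akh39,Mar71}.
Vacher, Courtens, and Foret (VCF) separated the two in vitreous silica, $v$-SiO$_2$ \cite{VCF}.
They found that the second process, called network viscosity, gives about two thirds of the internal friction at 35 GHz and room temperature.
Following an Ansatz of Rat {\em et al.} \cite{Rat05}, they wrote it as
\begin{equation}
Q_{\rm anh}^{-1}=A\,\frac{\Omega\tau_{\rm th}}{1+\Omega^2\tau_{\rm th}^2}\;,\qquad A\propto C_{\rm v}T\;, \tag{1}
\end{equation}
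where $\Omega$ is the angular frequency of the sound, $T$ the temperature, and $C_{\rm v}$ the specific heat per unit volume.
The function $\tau_{\rm th}(T)$ was extracted from the measurements.
It varies as $T^{-2}$ from 100 to 300~K, where $A\tau_{\rm th}$ is nearly constant, and more slowly at higher $T$.
VCF left this dependence unexplained.
The fracton model, invoked in \cite{Rat05} for densified silica, gives $T^{-1}$ \cite{Ale86}.

Picosecond acoustics has since supported the combination of TAR and anharmonicity up to about 300 GHz \cite{Dev08,Ayr11,Huy17}.
A linewidth in $\Omega^{3/2}$ has also been reported \cite{Fer13}, and has been attributed to the proximity of an elastic instability \cite{Mar13,Miz20}.
The closest microscopic theory is that of Fabian and Allen \cite{Fab99}, who calculated the damping of amorphous silicon numerically.
They obtained a plateau because a few low-frequency modes, already classical at 100~K, dominate the stress.
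Their calculation uses the relaxation-time approximation (RTA), whose error in a glass has to our knowledge not been bounded.

In the present paper the kinetic equation is solved without that approximation.
The method is adapted from the exact solution of the Fermi-liquid transport equation by Brooker and Sykes \cite{Bro68} and by Jensen, Smith, and Wilkins \cite{Jen68}.
That solution has been compared with the RTA at finite frequency in \cite{Pet09}, and a different bosonic collision integral was solved in \cite{Lin13}.

Section II sets up the kinetics and states the assumption made on the cubic couplings.
In Section III the collision operator is diagonalized, which gives optimal bounds on the error of the RTA.
Section IV derives Eq.~(1) and the $T^{-2}$ law, and identifies the couplings that produce a plateau.
The finite width of the spectrum is included in Section V.
Section VI applies the results to silica, and Section VII discusses their limits.

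\section{The kinetics of the thermal modes}

We set $\hbar=k_{\rm B}=1$.
A sample of volume ${\cal V}$ has modes of frequencies $\omega_i$ and Gr\"uneisen parameters $\gamma_i=-\partial\ln\omega_i/\partial e$, where $e$ is the strain of the wave.
The specific heat of a mode is $s_i^2=s(\omega_i)^2$, and it is used as the weight of a scalar product,
\begin{equation}
s(\omega)=\frac{\omega/2T}{\sinh(\omega/2T)}\;,\quad
\langle a,b\rangle=\frac1{\cal V}\sum_i s_i^2\,a_i^*b_i\;. \tag{2}
\end{equation}
We write $\langle a\rangle=\langle1,a\rangle$, so that $\langle1\rangle=C_{\rm v}$.
Sums over modes are taken in the limit of large ${\cal V}$.

As in \cite{Mar71,Fab99}, the bath is described by its populations $n_i$, and heat conduction is neglected.
Let $T(1+\psi_i)$ be the temperature of mode $i$.
Then $\omega_i\,\delta n_i=Ts_i^2(\psi_i+\gamma_ie)$.
The linearized kinetic equation and the stress are
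\begin{equation}
\dot\psi+\gamma\dot e=-L\psi\;,\qquad \sigma=M_\infty e-T\langle\gamma,\psi+\gamma e\rangle\;, \tag{3}
\end{equation}
with $M_\infty$ the unrelaxed modulus.
The collision operator $L$ is self-adjoint and non-negative, and energy conservation gives $L1=0$.
For $e\propto e^{-i\Omega t}$ one finds $\psi+\gamma e=L(L-i\Omega)^{-1}\gamma e$.
With $\rho$ the density and $v$ the sound velocity, the anharmonic friction and velocity change are therefore
\begin{align}
Q^{-1}&=\frac{T}{\rho v^2}\Big\langle\gamma,\frac{\Omega L}{L^2+\Omega^2}\,\gamma\Big\rangle\;, \tag{4a}\\
\frac{\delta v}{v}&=-\frac{T}{2\rho v^2}\Big\langle\gamma,\frac{L^2}{L^2+\Omega^2}\,\gamma\Big\rangle\;. \tag{4b}
\end{align}
A constant added to $\gamma$ changes neither expression.
From now on $\gamma$ is measured from its thermal mean, $\langle\gamma\rangle=0$.
The parameters of Eq.~(1) are identified as
\begin{equation}
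A=\frac{T\langle\gamma^2\rangle}{\rho v^2}\;,\qquad
\tau_{\rm th}=\frac{\langle\gamma,L^{-1}\gamma\rangle}{\langle\gamma^2\rangle}\;. \tag{5}
\end{equation}

Let the cubic energy be $\frac16\sum\Phi_{ijk}X_iX_jX_k$ in mass-normalized coordinates.
The golden-rule rate for $k\leftrightarrow i+j$ is $\pi\Phi_{ijk}^2\delta(\omega_i+\omega_j-\omega_k)/4\omega_i\omega_j\omega_k$ times population factors.
We linearize these, and use $n_in_j(n_k+1)=T^3s_is_js_k/\omega_i\omega_j\omega_k$ in equilibrium.
Counting each pair $(i,j)$ once gives the usual quadratic form \cite{Spo06},
\begin{multline}
\langle\psi,L\psi\rangle=\frac{\pi T}{8{\cal V}}\sum_{ijk}
\frac{\Phi_{ijk}^2\,s_is_js_k}{(\omega_i\omega_j\omega_k)^2}\,
\delta(\omega_i+\omega_j-\omega_k)\\
\times(\omega_i\psi_i+\omega_j\psi_j-\omega_k\psi_k)^2\;. \tag{6}
\end{multline}

There is no momentum selection rule in a glass.
Our model is defined by the assumption that the mean-square vertex factorizes,
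\begin{equation}
\frac{\pi}{8}\,\Phi_{ijk}^2\;\to\;\frac{g}{{\cal V}^2}\,\kappa_i\kappa_j\kappa_k\;. \tag{7}
\end{equation}
This is the mean-field form for an anharmonicity $\sum_bq_b^3$ in local coordinates $q_b=\sum_iu_{bi}X_i$, with random signs and uncorrelated intensities of the $u_{bi}$.
The coupling of mode $i$ is then $\kappa_i=\sum_bu_{bi}^2$.
We define the even functions
\begin{equation}
{\cal D}(\omega)=\frac{1}{{\cal V}\omega^2}\sum_i\kappa_i\,\delta(|\omega|-\omega_i)\;,\quad f={\cal D}s\;, \tag{8}
\end{equation}
and the convolution $F=f*f$.
If the $q_b$ are the elongations of identical unstressed springs, then $\kappa_i\propto\omega_i^2$, and ${\cal D}$ is proportional to the density of states.

Let $\bar\psi(\omega)$ be the average of $\psi_i$ over the modes of frequency $|\omega|$, with weights $\kappa_i$, and let $u=\omega f\bar\psi$.
When both signs are allowed for each frequency, the plane $\omega_1+\omega_2+\omega_3=0$ contains six copies of the domain in (6).
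Expanding the square gives three equal diagonal terms and six equal cross terms, so that
\begin{align}
\langle\psi,L\psi\rangle&=\langle\psi,\Gamma\psi\rangle-gT\int_{-\infty}^{\infty}u\,(f*u)\,d\omega\;, \tag{9a}\\
\Gamma_i&=gT\kappa_i\,F(\omega_i)/s_i\;. \tag{9b}
\end{align}
Here $\Gamma_i$ is the inverse lifetime of mode $i$.
The last term of (9a) describes the energy that each mode receives from the others.

In the RTA, all modes relax to a common temperature fixed by energy conservation.
Thus $L$ is replaced by
\begin{equation}
L_0\psi=\Gamma\,\big(\psi-\langle\Gamma\psi\rangle/\langle\Gamma\rangle\big)\;. \tag{10}
\end{equation}
Introducing this into (4a) gives the formula of Fabian and Allen, with $\gamma$ measured from its mean,
\begin{equation}
Q_0^{-1}=\frac{T\Omega}{\rho v^2}\,{\rm Re}\,\Big\langle\frac{\gamma\,(\gamma-\hat\gamma)}{\Gamma-i\Omega}\Big\rangle\;, \tag{11}
\end{equation}
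where $\hat\gamma$ is the average of $\gamma_i$ with weights $s_i^2/(1-i\Omega/\Gamma_i)$.

It is useful to write $\gamma=\gamma_{\rm m}+\gamma_{\rm f}$, where $\gamma_{\rm m}$ is the mean over modes of equal $\omega$ and $\kappa$, and $\gamma_{\rm f}$ is the fluctuation.
Functions with zero mean at each $(\omega,\kappa)$ have $\bar\psi=0$, and multiplication by $\Gamma$ preserves this property.
They form an invariant subspace on which $L=\Gamma$.
The two parts of $\gamma$ therefore contribute additively to (4), and for any ${\cal D}$,
\begin{equation}
Q_{\rm f}^{-1}=\frac{T}{\rho v^2}\Big\langle\gamma_{\rm f}^2\,\frac{\Omega\Gamma}{\Gamma^2+\Omega^2}\Big\rangle\;. \tag{12}
\end{equation}
For a shear strain, isotropy imposes $\gamma_{\rm m}=0$.
A longitudinal wave involves both parts.

\section{Exact solution for a flat spectrum}

The specific heat of silica is roughly linear in $T$ from 100 to 300~K, as it is for a flat density of states.
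We therefore take ${\cal D}={\cal D}_0$ at all frequencies.
The distribution of the $\kappa_i$ and the $\gamma_i$ is otherwise arbitrary.

\subsection{The spectrum of the collision operator}

We use $x=\omega/\pi T$ and write $u(x)=\int U(t)e^{ixt}dt$.
The function $s$ corresponds in this way to $S/2$, where $S={\rm sech}^2t$.
A convolution in $x$ corresponds to $2\pi$ times a product in $t$.
The identity $6S^2=4S-S''$ then gives $s*s=\frac\pi6(x^2+4)s$, and (9b) becomes
\begin{equation}
\Gamma_i=\tfrac16\,g{\cal D}_0^2\,\kappa_i\,(\omega_i^2+4\pi^2T^2)\;. \tag{13}
\end{equation}
Every mode with $\omega_i\ll2\pi T$ thus has a lifetime in $T^{-2}$, whatever its coupling.

Consider first a function $\psi$ of frequency alone.
The first term of (9a) is then $\frac12gT\int(F/f)u^2d\omega$.
By Parseval's relation, the ratio of the second term to the first is
\begin{equation}
\mu=\frac{12\int S\,|U|^2dt}{\int(|U'|^2+4|U|^2)\,dt}\;. \tag{14}
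\end{equation}
It is stationary when $-U''+4U=(12/\mu)SU$.
In the variable $\tanh t$ this is the associated Legendre equation.
Its decaying solutions are $U=P_l^2(\tanh t)$, with $l\ge2$ and $l(l+1)=12/\mu$.

These solutions are complete for the weight $S\,dt$.
They are also complete for the norm in the denominator of (14).
Indeed, by the differential equation, a function orthogonal to all of them in that norm is also orthogonal to them with the weight $S$.
Since $u$ is odd, only odd $l$ occur, and
\begin{equation}
\mu_l=\frac{12}{l(l+1)}=1,\;\frac25,\;\frac3{14},\ldots\quad(l=3,5,7,\ldots)\;. \tag{15}
\end{equation}
Each $P_l^2(\tanh t)$ is a combination of derivatives of $S$ of order at most $l-2$.
The corresponding $\psi_l\propto u/xs$ is thus an even polynomial of degree $l-3$.
In particular, $\psi_3$ is constant and $\psi_5\propto\omega^2-4\pi^2T^2$.
We normalize them by $\langle\psi_l,\Gamma\psi_{l'}\rangle=\delta_{ll'}$.

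For a general $\psi$, the difference $\psi-\bar\psi$ does not enter the last term of (9a).
It also satisfies $\langle\psi_l,\Gamma(\psi-\bar\psi)\rangle=0$, because $s_i^2\Gamma_i$ is $\kappa_i$ times a function of $\omega_i$.
Hence (9a) equals $\langle\psi,\Gamma\psi\rangle-\sum_l\mu_l\langle\psi_l,\Gamma\psi\rangle^2$.
The term $l=3$ is precisely the subtraction made in (10).
We obtain
\begin{equation}
\langle\psi,L\psi\rangle=\langle\psi,L_0\psi\rangle-\sum_{l=5,7,\ldots}\mu_l\,\langle\psi_l,\Gamma\psi\rangle^2\;. \tag{16}
\end{equation}

The low-frequency damping follows at once.
The quantity $\langle\gamma,L^{-1}\gamma\rangle$ is the supremum of $2\langle\gamma,\psi\rangle-\langle\psi,L\psi\rangle$, which separates in the basis $\psi_l$.
Using $\mu_l/(1-\mu_l)=12/[(l-3)(l+4)]$,
\begin{equation}
\langle\gamma,L^{-1}\gamma\rangle=\Big\langle\frac{\gamma^2}{\Gamma}\Big\rangle+\sum_{l=5,7,\ldots}\frac{12\,\langle\psi_l,\gamma\rangle^2}{(l-3)(l+4)}\;. \tag{17}
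\end{equation}
The first term is the RTA result.
The series is the complete correction to it, and it is non-negative.

\subsection{The error of the relaxation-time approximation}

Bessel's inequality applied to (16) gives
\begin{equation}
\tfrac35\,L_0\;\le\;L\;\le\;L_0\;. \tag{18}
\end{equation}
The function $L/(L^2+\Omega^2)$ in (4a) is not monotonic, so that (18) cannot be inserted directly.
However, on functions orthogonal to the constants it is the inverse of $L+\Omega^2L^{-1}$, an identity also used in variational principles for lossy media \cite{Che94}.

Inversion reverses the order of positive operators.
If $aL_0\le L\le bL_0$, one has $L_0^{-1}/b\le L^{-1}\le L_0^{-1}/a$.
Then $L+\Omega^2L^{-1}$ lies between $1/K$ and $K$ times $L_0+\Omega^2L_0^{-1}$, where $K=\max(b,1/a)$.
A second inversion shows that $Q^{-1}/Q_0^{-1}$ lies between $1/K$ and $K$.
With (18),
\begin{equation}
\tfrac35\,Q_0^{-1}\;\le\;Q^{-1}\;\le\;\tfrac53\,Q_0^{-1} \tag{19}
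\end{equation}
at all $\Omega$ and $T$, and for all Gr\"uneisen parameters.

Neither constant can be improved.
For $\gamma=\Gamma\psi_5$, Eq.~(17) gives the ratio 5/3 as $\Omega\to0$.
At large $\Omega$ the friction is proportional to $\langle\gamma,L\gamma\rangle/\Omega$, so that $\gamma=\psi_5+{\rm const}$ gives the ratio 3/5.

The bound also tolerates departures from (7).
Suppose that the true mean-square vertex lies between $r_1$ and $r_2$ times the one just solved.
The form (6) changes by a factor between $r_1$ and $r_2$.
So does $\langle\psi,L_0\psi\rangle$, which is the minimum of $\langle\Gamma(\psi-c)^2\rangle$ over constants $c$.
The result then holds with $K=5r_2/3r_1$.

\section{The relaxation time and the attenuation plateau}

In the calculation of \cite{Fab99}, fewer than one percent of the modes raise the attenuation tenfold, through their large and scattered $\gamma_i$.
This suggests examining the fluctuating part (12), which depends on the weight $W(\omega)={\cal V}^{-1}\sum_i\gamma_{{\rm f},i}^2\,\delta(\omega-\omega_i)$.
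A small set of modes can dominate $W$ while adding little to ${\cal D}$, so that these functions are separate inputs.

We make two hypotheses.
First, $W$ is a constant $W_0$, which is the counterpart of the constant mean-square Gr\"uneisen parameter of VCF.
Since $\int_0^\infty s^2d\omega=\pi^2T/3$, it gives $A=\pi^2W_0T^2/3\rho v^2$.
Second, the modes that carry $W$ have $\kappa\propto\omega^p$, so that
\begin{equation}
\Gamma=B\,\omega^p(\omega^2+4\pi^2T^2)\;, \tag{20}
\end{equation}
with $B$ independent of $T$.
For $p=0$, a mode couples through its displacement, irrespective of its frequency.
For $p=2$, it couples through its elastic energy, as in the network of springs.

With $y=\omega/2\pi T$ and $h(z)=z/(1+z^2)$, Eq.~(12) reads
\begin{equation}
Q^{-1}=\frac{6A}{\pi}\int_0^\infty\Big(\frac{\pi y}{\sinh\pi y}\Big)^2h\Big(\frac{y^p(1+y^2)}{\epsilon}\Big)dy\;, \tag{21}
\end{equation}
where $\epsilon=\Omega/[B(2\pi T)^{p+2}]$.

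\subsection{The two couplings that give a plateau}

We take the limit of small $\epsilon$.
For $p<1$, the integral divided by $\epsilon$ tends to a finite value by monotone convergence.
For $p>1$, we put $y=\epsilon^{1/p}z$.
The integrand is bounded by $\min(1,z^{-p})$, and dominated convergence gives $Q^{-1}\simeq3A\epsilon^{1/p}/[p\cos(\pi/2p)]$.
Thus
\begin{equation}
Q^{-1}\propto
\begin{cases}
\Omega\,T^{-p}\;,& p<1\;,\\
\Omega^{1/p}\,T^{1-2/p}\;,& p>1\;.
\end{cases} \tag{22}
\end{equation}
For $p=1$ one finds $Q^{-1}\propto(\Omega/T)\ln(1/\epsilon)$.

The friction is independent of $T$ if and only if $p=0$ or $p=2$.
In both cases, an analysis with Eq.~(1) at a single frequency returns $\tau_{\rm th}\simeq Q^{-1}/A\Omega\propto T^{-2}$.
The two are distinguished by the linewidth $\Omega Q^{-1}$, which grows as $\Omega^2$ for $p=0$ and as $\Omega^{3/2}$ for $p=2$.

In the latter case, $Q^{-1}/\sqrt\Omega$ is non-increasing at all frequencies.
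To see this, put $\zeta=y\sqrt{1+y^2}=\sqrt\epsilon\,z$ in (21).
Apart from a factor $\sqrt\epsilon$, the frequency then enters only through $(\pi y/\sinh\pi y)^2\,dy/d\zeta$, which decreases with $\zeta$.

\subsection{The line shape}

For $p=0$, the integral is evaluated in Appendix A.
In terms of the trigamma function $\Psi_1$,
\begin{align}
Q^{-1}&=A\,\epsilon\;{\rm Re}\,I(\sqrt{1-i\epsilon})\;, \tag{23a}\\
\delta v/v&=-\tfrac12A\,\big[1-\epsilon\;{\rm Im}\,I(\sqrt{1-i\epsilon})\big]\;, \tag{23b}\\
I(a)&=6a\Psi_1(a)-6-3/a\;. \tag{23c}
\end{align}
Since $I(1)=\pi^2-9$,
\begin{equation}
\tau_{\rm th}=\frac{\pi^2-9}{4\pi^2BT^2}\;,\qquad
A\tau_{\rm th}=\frac{(\pi^2-9)\,W_0}{12B\rho v^2}\;. \tag{24}
\end{equation}
The entire dependence on $\Omega$ and $T$ is fixed by the two constants $W_0$ and $B$.

Equation (23a) is very close to a Debye function.
Let $w=\Omega\tau_{\rm th}$ and $r=\Gamma\tau_{\rm th}$, and denote by a bar the normalized average in (21).
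Then $\overline{1/r}=1$ by definition, while $\overline{y^2}=1/5$ gives
$$\bar r\equiv R=\tfrac65(\pi^2-9)=1.0435\ldots$$
The ratio $Q^{-1}/A$ is the average of $(r/w+w/r)^{-1}$.
This expression is convex in the sum $r/w+w/r$, and jointly concave in the pair $(w/r,\,r/w)$.
Jensen's inequality, applied in each of these ways, gives
\begin{equation}
\frac{w}{R+w^2}\;\le\;\frac{Q^{-1}}{A}\;\le\;\frac{Rw}{R+w^2}\;. \tag{25}
\end{equation}
The ratio of the exact result to Eq.~(1) therefore lies between $1/R$ and $R$, that is, within 4.4\% of unity at every frequency.
The reason is that the thermal modes have $\omega^2$ well below $4\pi^2T^2$ in (13), and so share nearly the same lifetime.

\section{The effect of a finite bandwidth}

We now let ${\cal D}$, $W$, and the density of states $D_0$ be constant up to a frequency $\omega_{\rm m}$ and zero beyond it.
Then $C_{\rm v}=D_0\int_0^{\omega_{\rm m}}s^2d\omega$, and $A\propto TC_{\rm v}$ at all $T$.
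The same integral appears in $F(0)=\int f^2d\omega$.
The rate of a low-frequency mode is thus
\begin{equation}
\Gamma(0)=2g\kappa\,{\cal D}_0^2\;TC_{\rm v}/D_0\;. \tag{26}
\end{equation}
The strength of the relaxation and its rate carry the same factor $TC_{\rm v}$, which is the origin of the plateau for $p=0$.

Appendix B shows that, at fixed $\kappa$,
\begin{equation}
1-\frac{\omega}{2\omega_{\rm m}}\;\le\;\frac{\Gamma(\omega)}{\Gamma(0)}\;\le\;\frac1{s(\omega)}\;. \tag{27}
\end{equation}
For $p=0$, Eq.~(12) gives $A\tau_{\rm th}$ as the constant $t_0=W_0/(2g\kappa{\cal D}_0^2\rho v^2)$ times the average of $\Gamma(0)/\Gamma(\omega)$ with the weight $s^2$.
Averaging (27), as also done in Appendix B, we find for all $T$
\begin{equation}
\tfrac38(12-\pi^2)\;\le\;A\tau_{\rm th}/t_0\;\le\;2\ln2\;. \tag{28}
\end{equation}
The two bounds are approximately 0.80 and 1.39.
The ratio tends to $\pi^2-9\simeq0.87$ at low $T$, and to $2\ln2$ in the classical limit.
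Within these factors $\tau_{\rm th}\propto1/TC_{\rm v}$, which passes from $T^{-2}$ to $T^{-1}$ on heating.

The operator $L$ is not diagonalized in closed form for finite $\omega_{\rm m}$.
Appendix B shows nevertheless that (19) holds with 5/3 replaced by a finite $K(T)$, and that $K<2$ in the classical limit.

This allows a complete treatment of the network of springs, where all modes have $\kappa_i=\kappa_0\omega_i^2$.
If they are extended, one expects the $\gamma_i$ to be self-averaging, so that only a function $\gamma(\omega)$ remains and (12) does not apply.
We take $\gamma(\omega)$ bounded, and continuous and non-zero at $\omega=0$.
Appendix C shows that the exact friction at small $\Omega$ is
\begin{equation}
Q^{-1}\simeq\frac{\pi D_0\,\gamma(0)^2}{4\rho v^2}
\left(\frac{D_0\,\Omega\,T}{g\kappa_0{\cal D}_0^2\,C_{\rm v}}\right)^{1/2}\;. \tag{29}
\end{equation}
Apart from any drift of the thermal mean from which $\gamma(0)$ is measured, this is independent of $T$ while $C_{\rm v}\propto T$.
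In the classical regime it gives a linewidth in $T^{1/2}\Omega^{3/2}$.
No proximity to an instability has been assumed.

\section{Summing-up for vitreous silica}

\subsection{The damping}

The case $p=0$ reproduces the Debye shape, the $T^{-2}$ law, the constancy of $A\tau_{\rm th}$, and the slower decrease of $\tau_{\rm th}$ at high $T$ reported by VCF.
The choice between $p=0$ and $p=2$ can be tested with published room-temperature data.

At 35 GHz, a Brillouin half-width near 75 MHz \cite{Rat05} gives $Q^{-1}\simeq4.3\times10^{-3}$.
In the analysis of VCF, TAR contributes at most about $1.5\times10^{-3}$ at this and higher frequencies, leaving $Q_{\rm anh}^{-1}\simeq2.8\times10^{-3}$.
At 219 GHz, Devos {\em et al.} \cite{Dev08} measured an amplitude attenuation of $1.80\pm0.15~\mu{\rm m}^{-1}$, which corresponds to $Q^{-1}=(15.5\pm1.3)\times10^{-3}$.

For $p=2$, the monotonicity of $Q^{-1}/\sqrt\Omega$ limits the anharmonic friction at 219 GHz to $7.0\times10^{-3}$.
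Even with TAR added, this is far too small.

For $p=0$ we need $A$.
VCF write $A=\gamma^2C_{\rm v}Tv/2\rho v_{\rm D}^3$ with $\gamma^2=3.6$, and the Debye velocity obeys $v_{\rm D}^3=0.322\,v^3$ \cite{Rat05}.
With $C_{\rm v}/\rho\simeq740$ J/kg\,K and $v\simeq5950$ m/s, one has $A\simeq0.035$, and hence $\tau_{\rm th}\simeq0.37$ ps.
This gives $Q_{\rm anh}^{-1}\simeq14\times10^{-3}$ at 219 GHz, in agreement with the measurement.
That agreement was already noted for Eq.~(1) in \cite{Dev08}, and its role here is to select $p=0$.

These two room-temperature constants now determine the temperature dependence as well.
Where the flat spectrum applies, and within the 4.4\% of (25),
\begin{equation}
Q_{\rm anh}^{-1}=\frac{A\tau_{\rm th}\,\Omega}{1+(T_\Omega/T)^4}\;, \tag{30}
\end{equation}
with $A\tau_{\rm th}\simeq13$ fs and $T_\Omega\simeq85~{\rm K}\times(\Omega/2\pi\,/\,35~{\rm GHz})^{1/2}$.
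At 219 GHz, the friction should fall to half its plateau value near 210~K.
A mechanism based on classical modes, with $\tau_{\rm th}\propto T^{-1}$, would instead give a crossover temperature proportional to $\Omega$.

\subsection{The velocity}

VCF obtained $\gamma^2$ by equating the maximum of $Q_{\rm anh}^{-1}/A$ to 1/2.
By (25) and $h\le1/2$, the true maximum lies between $1/(2\sqrt R)$ and 1/2.
For $p=0$, their procedure thus underestimates $A$ by less than 2.2\%.
The same is true of the velocity correction $-A/2$ that they applied for $\Omega\tau_{\rm th}\ll1$.
Within this model, the rise of the unrelaxed velocity with $T$ is not an artifact of using a single relaxation time.
Its origin lies in $M_\infty$, which is not calculated here.

\section{Discussion}

Equations (16), (17), and (19) are exact for three-phonon kinetics with the vertex (7) and a flat ${\cal D}$.
They bound the error of the formula of Fabian and Allen by an optimal constant, and give the correction to it explicitly at low frequency.
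Equations (23)--(25) and (28) require in addition a flat weight $W$ and a common coupling.
If the couplings are distributed, with a distribution that does not depend on $\omega$, one must superpose the functions (23).
The line is then broader than (25) allows, but $\tau_{\rm th}\propto T^{-2}$ and the plateau persist whenever the mean of $1/B$ is finite.

Several questions remain open.
The value $p=0$ is inferred for silica from its acoustic properties, and neither it nor $W_0$ and $B$ have been derived from the structure.
The TAR contribution has been taken from VCF without change.
As in \cite{Fab99}, the population equation omits coherences between nearly degenerate modes, including the harmonic leakage of resonant modes.
A flat spectrum also fails below the boson peak.
There ${\cal D}$ decreases, and $\Gamma(0)\propto T\int{\cal D}^2s^2d\omega$ falls faster than $T^2$, a trend of which VCF saw an indication.

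The law (29) shows that an exponent 3/2 does not by itself demonstrate marginal stability.
For extended modes it concerns longitudinal waves only, so that it does not explain the transverse simulations of \cite{Miz20}.
It also ends at low $\Omega$, once the sound frequency falls below the relaxation rate at the lower edge of the flat band.
Measuring the exponents in $\Omega$ and in $T$ on one sample would test (22) directly, and could help to compare the results of \cite{Dev08} and \cite{Fer13}.

In conclusion, the same flat spectrum that makes $C_{\rm v}$ linear in $T$ makes the relaxation rates of the thermal modes quadratic in $T$.
Under the stated hypotheses, this replaces the empirical function $\tau_{\rm th}(T)$ by a single constant and turns the Debye Ansatz into a result with a known error.

\appendix

\section{Evaluating Eq. (21)}

For $p=0$ one has $h=\epsilon\,{\rm Re}\,(y^2+a^2)^{-1}$ with $a^2=1-i\epsilon$.
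We therefore need
$$I(a)=\frac6\pi\int_0^\infty\frac{\pi^2y^2}{\sinh^2\pi y}\,\frac{dy}{y^2+a^2}\;,\quad{\rm Re}\,a>0\;.$$
With $n=(e^{2\pi y}-1)^{-1}$, one has $\pi^2/\sinh^2\pi y=-2\pi\,dn/dy$.
An integration by parts gives
\begin{equation}
I(a)=24a^2\int_0^\infty\frac{y\,n\,dy}{(y^2+a^2)^2}\;. \tag{A1}
\end{equation}
The derivative of Binet's formula, Eq.~6.3.21 of \cite{Abr70}, is
\begin{equation}
\Psi_1(a)=\frac1a+\frac1{2a^2}+4a\int_0^\infty\frac{y\,n\,dy}{(y^2+a^2)^2}\;. \tag{A2}
\end{equation}
Together these give (23c).
The expansion $I(a)=a^{-2}-\frac15a^{-4}+\ldots$ gives $\overline{y^2}=1/5$.
Equation (23b) follows from $\Gamma^2/(\Gamma^2+\Omega^2)=1-\Omega\,{\rm Im}\,(\Gamma-i\Omega)^{-1}$.

\section{Bounds for a finite band}

We use units in which $2T=1$ and ${\cal D}_0=1$.
At fixed $\kappa$, the rate is proportional to $H=F/s$.
Since $f$ is even, the Cauchy-Schwarz inequality gives $F(\omega)\le F(0)$, which is the upper bound in (27).

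For the lower bound, put $\delta=\omega/2$, so that $F(\omega)$ is the integral of $s(t+\delta)s(t-\delta)$ over $|t|<\omega_{\rm m}-\delta$.
Write $s(t)^{-2}=\sum_ka_kt^{2k}$, with $a_k=2^{2k+1}/(2k+2)!$.
Since $a_0=1$ and $a_{k+1}/a_k$ decreases, one has $a_{j+k}\le a_ja_k$.
Hence
\begin{multline}
\frac1{s(t+\delta)s(t-\delta)}=\frac{\sinh^2t-\sinh^2\delta}{t^2-\delta^2}\\
=\sum_{j,k}a_{j+k}\,t^{2j}\delta^{2k}\le\frac1{s(t)^2s(\delta)^2}\;. \tag{B1}
\end{multline}
Moreover, $s(\delta)^2/s(2\delta)=\delta\coth\delta\ge1$.
Thus $H(\omega)$ is at least the integral of $s^2$ over $|t|<\omega_{\rm m}-\delta$.
As $s$ decreases with $|t|$, this is at least $(1-\delta/\omega_{\rm m})F(0)$, which completes (27).

To obtain (28), we average $\Gamma(0)/\Gamma(\omega)$ over $(0,\omega_{\rm m})$ with the decreasing weight $s^2$.
The average of the increasing function $(1-\omega/2\omega_{\rm m})^{-1}$ is at most its unweighted average, $2\ln2$.
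The average of $s$ is at least its value for $\omega_{\rm m}=\infty$, which is $\int_0^\infty s^3/\int_0^\infty s^2$.
The denominator is $\pi^2/6$.
For the numerator we use $2\,{\rm csch}^3t=({\rm csch}\,t)''-{\rm csch}\,t$ and integrate twice by parts.
The integrals of $t\,{\rm csch}\,t$ and $t^3{\rm csch}\,t$ are $\pi^2/4$ and $\pi^4/8$, so that $\int_0^\infty s^3=\pi^2(12-\pi^2)/16$.
This proves (28).

We next write (9a) as $L=\Gamma(1-P)$.
On functions of frequency, represented by $\sqrt H\,u$ in $L^2(0,\omega_{\rm m})$, the operator $P$ has the symmetric kernel
\begin{equation}
P(\omega,\omega')=\frac{2\,[f(\omega-\omega')-f(\omega+\omega')]}{\sqrt{H(\omega)H(\omega')}}\;. \tag{B2}
\end{equation}
It vanishes on functions with $\bar\psi=0$.
The kernel is bounded by (27), and positive because $s$ is strictly decreasing.
By Jentzsch's theorem \cite{Jen12}, such a kernel has a simple largest eigenvalue, with a positive eigenfunction, and all other eigenvalues are smaller in modulus.
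Energy conservation supplies the positive eigenfunction $\sqrt H\,\omega s$, with eigenvalue 1.

Removing this eigenvalue leaves an operator $P'$ of norm $\theta<1$, with $L=L_0-\Gamma P'$.
Therefore $(1-\theta)L_0\le L\le(1+\theta)L_0$, and the argument of Section III\,B gives $K=1/(1-\theta)$.

In the classical limit $s=1$, and we may rescale $\omega_{\rm m}$ to 1.
Then $H=2-\omega$, and the bracket in (B2) is 1 for $\omega+\omega'>1$ and zero otherwise.
The sum of the squared eigenvalues is
$$4\int_0^1\frac{\ln(1+\omega)}{2-\omega}\,d\omega\le4\Big[\ln\tfrac32\,\ln2+\ln2-\tfrac23\Big]<\frac54\;,$$
where the logarithm has been bounded by its tangent at $\omega=1/2$.
Since one eigenvalue is 1, it follows that $\theta<1/2$ and $K<2$.

\section{Derivation of Eq. (29)}

Let $\chi=(L-i\Omega)^{-1}\gamma$ and $Z=\langle\gamma,\chi\rangle$, so that $Q^{-1}=(T\Omega/\rho v^2)\,{\rm Re}\,Z$.
Let $\chi_0$ and $Z_0$ be the same quantities for $L_0$.
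By (26) and (27), $\Gamma/\omega^2$ is bounded above and below by positive constants, and tends at small $\omega$ to $\beta=2g\kappa_0{\cal D}_0^2TC_{\rm v}/D_0$.

Up to an additive constant, $\chi_0=(\gamma-\hat\gamma)/(\Gamma-i\Omega)$, and $\hat\gamma\to0$ as $\Omega\to0$.
Scaling $\omega$ by $\sqrt\Omega$ and using dominated convergence,
\begin{equation}
Z_0\simeq\int_0^\infty\frac{D_0\gamma(0)^2\,d\omega}{\beta\omega^2-i\Omega}
=\frac{\pi D_0\gamma(0)^2e^{i\pi/4}}{2\sqrt{\beta\Omega}}\;. \tag{C1}
\end{equation}
This gives (29), provided that $Z-Z_0$ stays bounded.

We use the seminorm $\|\psi\|^2=\langle\psi,L_0\psi\rangle$.
Since $\Gamma P'=L_0P'$, one has $\chi=\chi_0+\Xi P'\chi$, where $\Xi=(L_0-i\Omega)^{-1}L_0$ is a contraction.
It follows that $\|P'\chi\|\le\|P'\chi_0\|/(1-\theta)$.
Substituting once more in $Z-Z_0=\langle\chi_0^*,\Gamma P'\chi\rangle$ gives
\begin{equation}
|Z-Z_0|\le|\langle\chi_0^*,\Gamma P'\chi_0\rangle|+\frac{\|P'\chi_0\|^2}{1-\theta}\;. \tag{C2}
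\end{equation}

The additive constant in $\chi_0$ is annihilated by $P'$.
In the representation of (B2), the rest of $\chi_0$ is bounded by $C/\omega$, where $C$ denotes constants independent of $\Omega$.
As $s$ is smooth and even, the kernel of $P'$ is bounded in modulus by $C\omega\omega'$, plus a constant on the region $\omega+\omega'>\omega_{\rm m}$.
Thus $P'\chi_0$ is bounded by $C\omega+C\ln[\omega_{\rm m}/(\omega_{\rm m}-\omega)]$.
This function is square integrable, and it remains integrable after division by $\omega$.
Both terms of (C2) are therefore bounded as $\Omega\to0$, which completes the derivation.

\end{document}
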